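\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\newtheorem{observation}{Observation}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dfvs}{{\sc DFVS}\xspace}
\newcommand{\minret}{{\sc MinRet}\xspace}
\newcommand{\minlev}{{\sc MinLev}\xspace}

\title{Approximation algorithms for phylogenetic networks\\ from clusters and triplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set of clusters or rooted triplets on $n$ taxa, the problems \minret and \minlev ask for a rooted phylogenetic network that explains the input and has minimum reticulation number or minimum level, respectively. Approximation guarantees have been published for data coming from two trees, but in practice clusters are collected from many trees, which need not be binary. We determine the approximability of both problems for arbitrary sets of clusters, up to an additive constant, in terms of that of Directed Feedback Vertex Set (\dfvs). A $d$-approximation for \dfvs yields a $(d+24)$-approximation for both problems, and a $c$-approximation for either problem yields a $(1+\varepsilon)c$-approximation for \dfvs. In particular, both have a polynomial-time $O(\log k\log\log k)$-approximation, where $k$ is the optimum. The same holds for the triplets of any number of nonbinary trees, and for binary characters under multiple-crossover recombination with a known root. For arbitrary dense triplet sets we give an $O(\log^2k\log\log k)$-approximation. Without density, both problems are NP-hard to approximate within $n^{1-\varepsilon}$.
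\end{abstract}

\section{Introduction}

\emph{Background.} Hybridization, recombination and gene transfer cause different genes to support different trees. A rooted phylogenetic network accounts for such conflicts by means of \emph{reticulations}, vertices with more than one parent. A parsimonious network minimizes either the total number of reticulations or the \emph{level}, the largest number of reticulations in one biconnected component. See~\cite{gusfield,book} for an introduction.

\emph{Clusters and characters.} A cluster is a set of taxa that is believed to form a clade in some gene tree. A common approach is to collect the well-supported clusters of many gene trees and to ask for a network that represents each of them in the softwired sense. This is the problem addressed by the program {\sc Cass}~\cite{cass}. It is equivalent to explaining binary characters by multiple-crossover recombinations from an all-zero root~\cite{war}. Both objectives are NP-hard and APX-hard~\cite{war}. {\sc Cass} minimizes the level when the optimum is at most two, but not in general~\cite{elusive}. Exact algorithms are known that are polynomial for fixed level~\cite{elusive} and, more strongly, fixed-parameter tractable~\cite{clusterfpt}. They are only of use when the optimum is very small.

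\emph{Triplets.} A triplet is a rooted binary tree on three taxa, and a set of triplets is \emph{dense} if it contains one for every three taxa. For dense sets, polynomial-time algorithms were found for level~1~\cite{js}, for level~2~\cite{level2} and eventually for every fixed level~\cite{habibto}, with the level in the exponent. Minimizing either objective is NP-hard~\cite{war}. Without density, every fixed positive level is already NP-hard~\cite{mnich}. The approximation algorithms of~\cite{byrka} concern a different objective, namely the number of triplets satisfied by a network of fixed level.

\emph{Agreement forests and feedback vertex sets.} If the data come from two binary trees, then the cluster and triplet problems have the same optimum as the hybridization number problem~\cite{war}. For clusters this extends to two nonbinary trees~\cite{elusive}. Kelk et al.~\cite{cyclekiller} showed that the hybridization number of two binary trees is as approximable as \dfvs, up to a constant factor. Van Iersel, Kelk, Leki\'c and Stougie~\cite{nonbinary} treated two nonbinary trees. They split a $c$-approximate agreement forest with the help of a $d$-approximation for \dfvs, and obtained the ratio $d(c+3)$. These arguments rest on the correspondence between networks and acyclic agreement forests, which fails for three or more trees. We know of no nontrivial approximation guarantee for general cluster sets or general dense triplet sets, for either objective.

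In this article we show that arbitrary sets of clusters are essentially no harder to approximate than two binary trees: the ratio $d+24$ can be achieved, whatever the number and the degrees of the underlying trees. For dense triplets we lose one logarithmic factor against the best published ratio for \dfvs. Our main tool is a partition of the taxa into \emph{chains}, which takes over the role of the agreement forest and determines the reticulation number up to a constant factor. The plan of first ignoring acyclicity and then restoring it by \dfvs is that of~\cite{cyclekiller,practical,nonbinary}. The relation that defines chains was used in the exact algorithm of~\cite{elusive}, which guesses the ends of all chains. We find almost all of the chain structure without guessing, and we show by a spanning forest argument that it can be made acyclic with no more cuts than an optimal network has reticulations.

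\section{Preliminaries and statement of results}

Let $X$ be a set of $n$ taxa. A \emph{network} on $X$ is a directed acyclic graph with a single vertex of indegree~0, the root, whose vertices of outdegree~0, the leaves, are identified with $X$. A \emph{reticulation} is a vertex of indegree at least~2. The \emph{reticulation number} of $N=(V,E)$ is $r(N)=|E|-|V|+1$, which is the sum of the indegrees minus one over all non-root vertices. The \emph{level} $\ell(N)$ is the largest reticulation number of a biconnected component. A network is \emph{binary} if its reticulations have indegree~2 and outdegree~1 and its other non-leaf vertices have outdegree~2. A \emph{cherry} is a pair of leaves with a common parent.

A \emph{switching} is a spanning tree obtained by choosing one incoming edge for each non-root vertex. A network \emph{represents} a set $C\subseteq X$ if, in some switching, $C$ is the set of leaves descending from some vertex. It is \emph{consistent} with the triplet $xy|z=yx|z$ if, in some switching, some vertex is an ancestor of $x$ and $y$ but not of $z$. We call that vertex a \emph{witness}. Singletons are always represented, so a \emph{cluster} will be a subset of $X$ with at least two elements. For a set $\cC$ of clusters, let
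\[
R(\cC)=\{xy|z \;:\; x\ne y,\text{ and some }C\in\cC\text{ contains $x$ and $y$ but not $z$}\}.
\]
A network that represents all clusters in $\cC$ is consistent with all triplets in $R(\cC)$. If $\cC$ consists of the clusters of some trees on $X$, binary or not, then $R(\cC)$ consists of the triplets of these trees.

We use two standard facts. Every network can be made binary without increasing $r$ or $\ell$ and without losing a represented set~\cite[Lemma~2]{elusive}. Moreover, restricting the input to a subset of the taxa increases neither optimum, since one can delete all vertices from which this subset cannot be reached.

\medskip
\noindent{\bf Problem:} \minret (respectively, \minlev)\\
{\bf Instance:} A set $\cC$ of clusters, or a set $R$ of triplets, on $X$.\\
{\bf Solution:} A network $N$ that represents $\cC$, or is consistent with $R$.\\
{\bf Objective:} Minimize $r(N)$ (respectively, $\ell(N)$).
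\medskip

We write $r(\cC),\ell(\cC),r(R)$ and $\ell(R)$ for the optimal values.

\medskip
\noindent{\bf Problem:} Directed Feedback Vertex Set (\dfvs)\\
{\bf Instance:} A directed graph $D$.\\
{\bf Solution:} A set $F$ of vertices that meets every directed cycle of $D$.\\
{\bf Objective:} Minimize $|F|$.
\medskip

A \emph{fractional} feedback vertex set is a nonnegative vertex weighting in which each directed cycle has weight at least~1. Even et al.~\cite{enss}, building on Seymour~\cite{seymour}, find in polynomial time a feedback vertex set of size $O(\tau^*\log\tau^*\log\log\tau^*)$, where $\tau^*$ is the minimum total weight of a fractional one. In such bounds, all logarithmic factors are taken to be at least~1.

In Section~\ref{sec:clusters} we prove our main theorem. Here $d$ may be a constant or a nondecreasing function of the optimum.

\begin{theorem}\label{thm:main}
A $d$-approximation for \dfvs yields a $(d+24)$-approximation for \minret and for \minlev on arbitrary sets $\cC$ of clusters. In fact, the respective networks represent $\cC$ and satisfy $r(N)\le(d+24)\,r(R(\cC))$ and $\ell(N)\le(d+24)\,\ell(R(\cC))$.
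\end{theorem}

The second sentence means that the same ratio is achieved for the triplets of any set of trees on $X$. Together with~\cite{enss} we get the following.

\begin{corollary}
\minret and \minlev have polynomial-time $O(\log k\log\log k)$-approximations, with $k$ the optimum, for arbitrary clusters and for the triplets of arbitrarily many nonbinary trees on $X$.
\end{corollary}

Dense triplet sets need not come from trees. They are the subject of Section~\ref{sec:dense}.

\begin{theorem}\label{thm:dense}
\minret and \minlev have polynomial-time $O(\log^2k\log\log k)$-approximations for dense triplet sets, with $k$ the optimum.
\end{theorem}

In Section~\ref{sec:hard} we show that the dependence on $d$ in Theorem~\ref{thm:main} is best possible, and that density cannot be dropped from Theorem~\ref{thm:dense}.

\begin{theorem}\label{thm:converse}
Let $c\ge1$ and $\varepsilon>0$ be constants. A $c$-approximation for \minret or \minlev, on clusters or on dense triplet sets of the form $R(\cC)$, yields a $(1+\varepsilon)c$-approximation for \dfvs.
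\end{theorem}

Approximating \dfvs within any constant is hard under the Unique Games Conjecture~\cite{ghmrc,svensson}, and a recent preprint shows that it is NP-hard~\cite{openai}. Theorem~\ref{thm:converse} transfers these results to our problems.

\begin{theorem}\label{thm:sparse}
For every $\varepsilon>0$, it is NP-hard to approximate \minret or \minlev on arbitrary triplet sets within a factor $n^{1-\varepsilon}$.
\end{theorem}

\section{Chain partitions}

Let $R$ be any set of triplets on $X$. For distinct taxa, write $x\to y$ if $R$ contains no triplet of the form $xz|y$. We call $x$ and $y$ \emph{twins} if $x\to y$ and $y\to x$.

A \emph{chain} is a nonempty sequence $(x_1,\dots,x_m)$ of taxa with $x_i\to x_j$ for all $i<j$. Its \emph{top} is $x_1$, and $x_i$ is \emph{above} $x_j$ if $i<j$. The pairs $(x_i,x_{i+1})$ are its \emph{links}, with \emph{tail} $x_i$ and \emph{head} $x_{i+1}$. A \emph{segment} is a consecutive subsequence. A \emph{chain partition} is a partition of $X$ into chains. Its \emph{inheritance graph} has an edge from a chain $A$ to another chain $A'$ if $yz|x\in R$ for some $x,y\in A$ and $z\in A'$. The partition is \emph{acyclic} if this graph is. In that case we list the chains in a topological order, and we call their concatenation the \emph{layout}. Let $\sigma(R)$ be the least number of chains in an acyclic chain partition.

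\begin{lemma}\label{lem:lower}
If $R$ is consistent with a binary network that has $k\ge1$ reticulations and no cherry, then $\sigma(R)\le3k$.
\end{lemma}
\begin{proof}
Let each vertex select, if possible, one child that is neither a leaf nor a reticulation. This partitions the non-leaf vertices into directed paths, each of which can be entered only at its first vertex. The last vertex of a path is either a parent of a reticulation or, since there is no cherry, a reticulation. Hence there are at most $3k$ paths. For each path $P$, list in order the leaves whose parent is on $P$, and discard empty lists. If $x$ precedes $y$ in a list then, in every switching, each proper ancestor of $x$ is an ancestor of $y$. So $x\to y$, and the lists are chains.

Suppose that $yz|x\in R$, where $x,y$ belong to $P$ and $z$ to another path $P'$. A witness lies on $P$, since otherwise it would be an ancestor of $x$. The directed path from the witness to $z$ enters $P'$ at its first vertex. Thus the first vertex of $P'$ is a proper descendant of the first vertex of $P$, and the partition is acyclic.
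\end{proof}

The next construction goes in the opposite direction. When all chains are singletons, it is essentially the well-known network that represents every cluster~\cite{war}. Given a set $F$ of links, we call a suffix of a chain \emph{free} if it is empty, is the whole chain, or begins with the head of a link in $F$.

\begin{lemma}\label{lem:build}
Let $A_1,\dots,A_p$ be a chain partition in which $p'$ chains have at least two taxa, and let $F$ be a set of its links. One can construct a network $N$ with $r(N)\le p+p'+|F|$ that represents every set $S_i\cup S_{i+1}\cup\dots\cup S_p$ in which $S_i$ is a nonempty suffix of $A_i$ and, for $j>i$, $S_j$ is a free suffix of $A_j$.
\end{lemma}
\begin{proof}
Take a root $\rho$ and a directed path $\rho,b_1,\dots,b_p$. Give each taxon $x$ a parent $u_x$, and add an edge $(u_x,u_y)$ for each link $(x,y)$. For each chain $A_j$, add the following edges:
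\begin{itemize}
\item $(\rho,u_t)$ and $(b_j,u_t)$, where $t$ is the top of $A_j$;
\item $(b_j,u_y)$ for each head $y$ of a link of $A_j$ that is in $F$;
\item $(u_x,b_{j+1})$, where $x$ is the last taxon of $A_j$, provided that $|A_j|\ge2$ and $j<p$.
\end{itemize}
The graph is acyclic, as shown by the order $\rho,b_1,A_1,b_2,A_2,\dots$, and $r(N)\le p+p'+|F|$.

By default, let each $b_j$ choose its predecessor on the path, and let each $u_y$ choose its predecessor in the chain, or $\rho$ if $y$ is a top. For each $j>i$ with $S_j\neq\emptyset$, switch $u_y$ to $b_j$, where $y$ is the first taxon of $S_j$. If $A_i=(y)$, also switch $u_y$ to $b_i$. The required set then descends from $b_i$. If $|A_i|\ge2$, switch $b_{i+1}$ (if it exists) to the end of $A_i$. The required set then descends from $u_y$, where $y$ is the first taxon of $S_i$.
\end{proof}

\begin{lemma}\label{lem:upper}
An acyclic chain partition with $p$ chains yields a network $N$ consistent with $R$ with $r(N)\le2p$. In particular, $r(R)\le2\sigma(R)$.
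\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:build} with $F=\emptyset$. Let $xy|z\in R$, where $x\in A_i$ precedes $y\in A_j$ in the layout. The network represents the suffix of $A_i$ that begins with $x$, together with all of $A_j$ if $j>i$. This set contains $x$ and $y$. The taxon $z$ is not below $x$ in $A_i$, because then $x\to z$. If $j>i$, it is not in $A_j$ either, because then the inheritance graph would have an edge from $A_j$ to $A_i$.
\end{proof}

A nonempty set $W\subseteq X$ is a \emph{module} if $R$ contains no triplet $az|b$ with $a,b\in W$ and $z\notin W$. These are the SN-sets of~\cite{js}. A pair is a module precisely if it consists of twins. The smallest module containing a given set is found by repeatedly adding such a taxon $z$. For a partition $\cW$ of $X$ into modules, the \emph{quotient} $R/\cW$ consists of the triplets $W_1W_2|W_3$ on distinct classes such that $w_1w_2|w_3\in R$ for some $w_i\in W_i$. A union of classes is a module of $R$ if and only if these classes form a module of $R/\cW$. If we take a network for $R/\cW$ and substitute for each leaf $W$ a network for the restriction of $R$ to $W$, then we obtain a network for $R$. Its level is the maximum of the levels of the parts.

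\begin{lemma}\label{lem:blob}
Let $n\ge2$ and let $N$ be consistent with $R$. One can compute a partition $\cV$ of $X$ into at least two modules and a binary network $N'$ consistent with $R/\cV$ such that $r(N')\le\ell(N)$. If $|\cV|\ge3$, then $r(N')\geq 1$ and $N'$ has no cherry.
\end{lemma}
\begin{proof}
Assume that $N$ is binary. The set $W$ of leaves below a cut edge is a module, because in a switching any vertex with descendants both inside and outside $W$ is an ancestor of all of $W$. If some cut edge has all of $X$ below it, keep only the part below the lowest such edge. Then replace the part below each highest cut edge by a single leaf, and let $\cV$ consist of the corresponding leaf sets. What remains is a cherry, or one biconnected component with at most one leaf attached to each vertex. Witnesses of triplets on three distinct classes survive these operations.
\end{proof}

\section{Approximating networks from clusters}\label{sec:clusters}

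In this section $R=R(\cC)$, so $x\to y$ means that every cluster in $\cC$ containing $x$ also contains $y$. This relation is transitive on distinct taxa, and each cluster meets each chain in a (possibly empty) suffix. A set \emph{cuts} a link if it contains its head but not its tail. A chain partition is an \emph{agreement partition} if each cluster in $\cC$ cuts at most one of its links.

\begin{observation}\label{obs:first}
In an acyclic chain partition, a cluster can only cut a link of the first chain that it meets. In particular, the partition is an agreement partition.
\end{observation}

Indeed, if a cluster cuts $(x,y)$ and contains a taxon $z$ of another chain, then $yz|x\in R$, so the chain of $z$ comes later.

If $x$ and $y$ are twins, we delete $y$, solve the restricted instance, and replace the leaf $x$ by a cherry on $x$ and $y$. The result represents $\cC$, and no reticulation is added. Until the proof of Theorem~\ref{thm:main} we therefore assume that $n\ge2$ and that there are no twins. The two leaves of a cherry are twins, so Lemma~\ref{lem:lower} gives
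\begin{equation}\label{eq:sigma}
\sigma(R)\le3\,r(R).
\end{equation}
We first find a small agreement partition, ignoring acyclicity.

\begin{lemma}\label{lem:agree}
An agreement partition with at most $4\sigma(R)$ chains can be found in polynomial time.
\end{lemma}
\begin{proof}
Call $(x,y)$ a \emph{candidate} if $x\to y$, and $w\to x$ holds for every $w\ne x$ with $w\to y$. Since there are no twins, each taxon is the head of at most one candidate. So the number $m$ of candidates is at most $n$.

Let $\cM$ be an acyclic chain partition with $\sigma=\sigma(R)$ chains, and hence $n-\sigma$ links. We claim that at most $\sigma$ of these links are not candidates. For a taxon $w$, let $U(w)=\{w\}\cup\{y:w\to y\}$. This is the intersection of all clusters containing $w$ (or $X$, if there are none). It meets each chain in a suffix. If it cut links in two chains of $\cM$, then some cluster containing $w$ would cut the link in the later chain while meeting the earlier chain, contrary to Observation~\ref{obs:first}. So $U(w)$ cuts at most one link of $\cM$. If $w$ is not a top, then that link is the one with head $w$, because $w$ is not a twin of its predecessor. Now, a link $(x,y)$ that is not a candidate is cut by $U(w)$ for some $w\neq y$. This $w$ must be a top, and it accounts for no other link. The claim follows.

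Say that two candidates \emph{conflict} if they have the same tail or are cut by a common cluster. The links of $\cM$ provide at least $n-2\sigma$ candidates without conflicts. Hence a matching in the conflict graph has at most $m-n+2\sigma$ edges. Delete the candidates covered by a maximal matching. At least $m-2(m-n+2\sigma)\ge n-4\sigma$ candidates remain, and they have no conflicts. Since $\to$ is a strict partial order, they are the links of a partition into at most $4\sigma$ chains, which is an agreement partition.
\end{proof}

Fix an agreement partition $\cA$. We construct an input graph $D(\cA)$ for \dfvs. Its vertices are the links of $\cA$. It has an edge $(e,e')$ if some cluster in $\cC$ cuts $e$ and contains both taxa of $e'$. The next two lemmas show that the optimum of this instance is within $2|\cA|$ of both $r(\cC)$ and $r(R)$.

\begin{lemma}\label{lem:fvs2net}
From a feedback vertex set $F$ of $D(\cA)$ one can construct a network $N$ that represents $\cC$ and has $r(N)\le2|\cA|+|F|$.
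\end{lemma}
\begin{proof}
As long as the first link of some chain is in $F$, detach the top of this chain as a singleton chain. Suppose that this happens $s$ times. Each resulting chain $A_i$ with at least two taxa has a first link $e_i\notin F$. Order these chains by the position of $e_i$ in a topological order of $D(\cA)-F$, and put the singleton chains last. Apply Lemma~\ref{lem:build} with the $|F|-s$ remaining links of $F$. The reticulation number is at most $(|\cA|+s)+|\cA|+(|F|-s)$.

Let $C\in\cC$ and let $A_i$ be the first chain that $C$ meets. We have to show that $C\cap A_j$ is free for all $j>i$. If it is not, then $C$ cuts a link $e\notin F$ of $A_j$. Then $|A_j|\ge2$, and so $|A_i|\ge2$. Since $C$ cuts no other link, it contains $A_i$, so $(e,e_i)$ is an edge of $D(\cA)$. As there are no twins, some cluster cuts $e_j$, and it contains all of $A_j$ except the top. Thus $e_j=e$ or $(e_j,e)$ is an edge. Hence $e_j$ precedes $e_i$ in the topological order, a contradiction.
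\end{proof}

\begin{lemma}\label{lem:net2fvs}
From any network $N$ consistent with $R$ one can compute a feedback vertex set of $D(\cA)$ of size at most $r(N)$.
\end{lemma}
\begin{proof}
Delete all edges that enter reticulations. This leaves at most $r(N)+1$ rooted trees. Let $Q_1,\dots,Q_t$ be those that contain taxa, numbered according to a topological order of their roots in $N$, and let $K_i$ be the set of taxa of $Q_i$. A directed path can enter $Q_i$ only at its root, and cannot return after leaving it. A witness of $yz|x$ with $x,y\in K_i$ lies in $Q_i$, since otherwise it would be an ancestor of $x$. Say that a cluster \emph{splits} $K_i$ if it contains some but not all of its taxa. We need two facts about clusters $C,C'\in\cC$.
\begin{enumerate}
\item[(a)] If $C$ splits $K_i$, then $C$ meets no $K_j$ with $j<i$. In particular, $C$ splits at most one of the sets $K_i$.
\item[(b)] The sets $C\cap K_i$ and $C'\cap K_i$ are disjoint or nested.
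\end{enumerate}
For (a), take $y\in C\cap K_i$, $x\in K_i\setminus C$ and $z\in C\cap K_j$ with $j\ne i$. A witness of $yz|x$ lies in $Q_i$ and is an ancestor of the root of $Q_j$, so $j>i$. If (b) fails, then $R$ contains triplets $ab|c$ and $ac|b$ on $K_i$. Both would be witnessed within the tree $Q_i$, which is impossible.

Let $H$ be the undirected multigraph on $K_1,\dots,K_t$ in which each link of $\cA$ is an edge, possibly a loop, between the sets containing its two taxa. Let $F$ be the set of links in a maximal spanning forest of $H$. Then $|F|\le t-1\le r(N)$. For a cluster $C$, define $\varphi(C)=(i,-|C\cap K_i|)$, where $K_i$ is the first set that $C$ meets. We compare these pairs lexicographically.

\emph{Claim. Let $e,e'\notin F$. If $C$ cuts $e$ and contains both taxa of $e'$, and $C'$ cuts $e'$, then $\varphi(C)<\varphi(C')$.}

The link $e'$ closes a cycle of $H$ with links of $F$, and $e$ is not on this cycle. Going around it gives a cyclic sequence of taxa, in which steps along a link alternate with steps within a set $K_i$ (a step of the second kind may stay at the same taxon). Each $K_i$ is used at most once. A cluster that does not cut a link contains both or neither of its taxa. Since $e$ is the only link cut by $C$, membership of $C$ does not change at any link step. By (a), it changes at no more than one of the other steps. The number of changes around a cycle is even, so $C$ contains every taxon of the sequence.

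Membership of $C'$ changes at $e'$ and at no other link. Hence it also changes at a step between two taxa $a,b$ of some $K_i$. By (a), $K_i$ is the first set that $C'$ meets. The cluster $C$ contains both $a$ and $b$. So either $C$ meets an earlier set, or $K_i$ is also the first set that $C$ meets and, by (b), $C\cap K_i\supsetneq C'\cap K_i$. This proves the claim.

If $D(\cA)-F$ had a directed cycle, then $\varphi$ would strictly increase along the cyclic sequence of clusters that define its edges. Hence $F$ is a feedback vertex set.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. For \minret, remove twins and compute $\cA$ by Lemma~\ref{lem:agree}. By~\eqref{eq:sigma} we have $|\cA|\le12\,r(R)$. By Lemma~\ref{lem:net2fvs}, a $d$-approximation for \dfvs returns a feedback vertex set $F$ of $D(\cA)$ with $|F|\le d\cdot r(R)$. Lemma~\ref{lem:fvs2net} then gives a network representing $\cC$ with
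\[
r(N)\le2|\cA|+|F|\le(d+24)\,r(R).
\]

For \minlev, note that $W$ is a module precisely if each cluster is contained in $W$, contains $W$ or is disjoint from $W$. If there is a module with $1<|W|<n$, choose $w\in W$ and recursively solve the restrictions to $W$ and to $(X\setminus W)\cup\{w\}$. Substitute the first network for the leaf $w$ of the second. The result represents $\cC$, its level is the larger of the two levels, and neither restriction has a larger optimum than the original instance. The recursion creates fewer than $2n$ instances. If there is no such module, then $r(R)=\ell(R)$ by Lemma~\ref{lem:blob}, and the algorithm for \minret returns a network with $\ell(N)\le r(N)\le(d+24)\,\ell(R)$. This proves Theorem~\ref{thm:main}.

\section{Approximating networks from dense triplets}\label{sec:dense}

Now let $R$ be dense. Two things change. The relation $\to$ need not be transitive, and an edge of the inheritance graph may be caused by two taxa that are far apart in their chain. We deal with each of these by a linear program.

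In the first two subsections we assume that $n\ge2$ and that there are no twins. We fix an acyclic chain partition $\cM$ with $\sigma=\sigma(R)$ chains, which is used only in the analysis.

\subsection{Finding the links}

\begin{lemma}\label{lem:later}
Suppose that $w$ is not a top of $\cM$ and that $w\to y$. Then $w$ precedes $y$ in the layout. Moreover, if $(x,y)$ is a link of $\cM$ with $x\ne w$, then $wy|x\notin R$ and $xy|w\in R$.
\end{lemma}
\begin{proof}
If $y$ is in the chain of $w$, then it is below $w$, because there are no twins. Otherwise, let $w'$ be the predecessor of $w$. The relations $w'\to w$ and $w\to y$ exclude $w'y|w$ and $ww'|y$. By density $wy|w'\in R$, so the chain of $y$ comes later.

It follows that $w$ also precedes $x$. If they are in the same chain, then $w\to x$ excludes $wy|x$. If they are not, then acyclicity excludes it. Since $x\to y$ excludes $xw|y$, density gives $xy|w\in R$.
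\end{proof}

\begin{lemma}\label{lem:links}
In polynomial time one can find a chain partition $\cA$ with at most $14\sigma$ chains such that at most $7\sigma$ of its links are not links of $\cM$.
\end{lemma}
\begin{proof}
Take a variable $p_{xy}\ge0$ for each pair with $x\to y$, and a variable $s_w\ge0$ for each taxon. Minimize $n-\sum p_{xy}+\sum s_w$ subject to
\[
\sum_x p_{xy}\le1\ \ \text{for all }y,\qquad
\sum_y p_{xy}\le1\ \ \text{for all }x,\qquad
\sum_{x:\,wy|x\in R}p_{xy}\le s_w\ \ \text{whenever }w\to y.
\]
By Lemma~\ref{lem:later}, the indicator vectors of the links and of the tops of $\cM$ form a feasible solution. Its value is $2\sigma$. Let $(p,s)$ be optimal, and let $(x,y)$ be a link of $\cM$. Every non-top $w\ne x$ with $w\to y$ satisfies $xy|w\in R$. So the constraint for the pair $x\to y$ bounds the sum of $p_{wy}$ over these $w$ by $s_x$. Therefore
\[
1-p_{xy}\le\Bigl(1-\sum_wp_{wy}\Bigr)+s_x+\sum_{w\text{ a top of }\cM}p_{wy}.
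\]
Summed over the links of $\cM$, the first two terms contribute at most the optimal value, and the third contributes at most $\sigma$. The total is at most $3\sigma$, so at most $6\sigma$ links of $\cM$ have $p_{xy}\le\frac12$.

The pairs with $p_{xy}>\frac12$ form disjoint directed paths and cycles on $X$, where we count isolated taxa as paths. There are at most $n$ such pairs and at least $n-7\sigma$ of them are links of $\cM$, so at most $7\sigma$ are not. Deleting the latter would leave at most $7\sigma$ chains. In particular, there are at most $7\sigma$ cycles. Delete an arbitrary pair from each cycle. The resulting paths can be cut into at most $14\sigma$ chains. Since segments of chains are chains, repeatedly cutting off the longest prefix that is a chain does at least as well.
\end{proof}

\subsection{Making the partition acyclic}

\begin{lemma}\label{lem:acyclic}
An acyclic chain partition with $O(\sigma\log^2\sigma\log\log\sigma)$ chains can be found in polynomial time.
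\end{lemma}
\begin{proof}
Let $\cA$ be given by Lemma~\ref{lem:links} and let $q=|\cA|$. Define a directed graph $G$ whose vertices are the taxa and all segments $J$ of chains of $\cA$ with $|J|\ge2$. It has three kinds of edges:
\begin{enumerate}
\item[(i)] $(z,z')$, if $z$ is above $z'$ in a chain of $\cA$;
\item[(ii)] $(z,J)$, if $z\in J$;
\item[(iii)] $(J,z)$, if $z$ is not in the chain of $J$ and $yz|x\in R$ for some $x,y\in J$.
\end{enumerate}
We assign nonnegative lengths $\lambda$ to the taxa and the links of $\cA$, and let $\lambda(J)$ be the total length of the links within $J$. We minimize the total length $\Lambda$ of all taxa and links, subject to the vertices of each directed cycle of $G$ having total length at least~1. This linear program can be solved in polynomial time, since a shortest cycle computation separates its constraints.

We claim that $\Lambda\le8\sigma$. Give length~1 to the tops of $\cM$ and to the links of $\cA$ that are not links of $\cM$, and length~0 to everything else. Cutting $\cA$ at these links gives segments of $\cM$, which we call \emph{parts} and order by the layout. Suppose that $G$ has a cycle of length~0. Each of its vertices lies within one part. An edge of kind (i) does not lead to an earlier part, by Lemma~\ref{lem:later}. An edge of kind (ii) stays within a part. An edge of kind (iii) leads to a later part: $z$ lies in another part, it is not in an earlier chain of $\cM$ by acyclicity, and it is not above $x$ in a chain of $\cM$ because $z\to x$ would exclude $yz|x$. Every cycle has an edge of kind (iii), so we have a contradiction, and the claim follows.

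Take an optimal $\lambda$. Each segment $J$ with $|J|\ge2$ has a \emph{median link}, whose removal leaves two segments of length at most $\lambda(J)/2$ each. Starting from the chains of $\cA$, split recursively at median links, and let $\cJ$ be the set of segments that get split. Let $G'$ be the subgraph of $G$ induced by $X\cup\cJ$. Call $J\in\cJ$ \emph{heavy} if $\lambda(J)\ge1/(2q)$. Give weight $2\lambda(v)$ to each taxon or heavy segment $v$, and weight~0 to the other vertices of $G'$.

This is a fractional feedback vertex set of $G'$. To see this, it suffices to consider a cycle whose vertex set is minimal under inclusion. Suppose that it contains two segments of one chain. They are entered from distinct taxa $z,z'$ of that chain, say with $z$ above $z'$, and the edge $(z,z')$ gives a cycle on fewer of the vertices. So the cycle has at most $q$ segments. Those that are not heavy have total length less than $\frac12$, and hence the cycle has weight at least~1.

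The lengths of the members of $\cJ$ containing a given link at least halve at each step. Thus a link lies in at most $1+\log_2(2q\cdot8\sigma)=O(\log\sigma)$ heavy segments, and the total weight is $O(\sigma\log\sigma)$. By~\cite{enss} we find a feedback vertex set $F$ of $G'$ of size $O(\sigma\log^2\sigma\log\log\sigma)$. Cut $\cA$ at the median link of each segment in $F$, and at all links incident with a taxon in $F$. This gives at most $q+2|F|$ chains.

Suppose that their inheritance graph has a cycle $P_1,P_2,\dots$, with indices taken cyclically. Choose $x_i,y_i\in P_i$ and $z_{i+1}\in P_{i+1}$ with $y_iz_{i+1}|x_i\in R$. Each $P_i$ has at least two taxa, so $z_i\notin F$. If $P_i$ and $P_{i+1}$ come from the same chain of $\cA$, then $z_{i+1}$ cannot be above $x_i$. So $P_{i+1}$ lies below $P_i$, and $(z_i,z_{i+1})$ is an edge of $G'$. Otherwise, let $J$ be the smallest member of $\cJ$ containing $P_i$. Its median link lies within $P_i$, so $J\notin F$, and $z_i,J,z_{i+1}$ is a path in $G'$. We obtain a closed walk in $G'-F$, a contradiction.
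\end{proof}

\subsection{Contracting modules}

It remains to deal with twins and with the level. Modules of a dense set are disjoint or nested~\cite{js}. Indeed, if $a\in W\cap W'$, $b\in W\setminus W'$ and $c\in W'\setminus W$, then the modules $W$ and $W'$ together exclude all three triplets on $a,b,c$. An optimal network may have to take modules apart~\cite{habibto}, but keeping them together costs only a constant factor.

\begin{lemma}\label{lem:quotient}
If $R$ is dense and $\cW$ is a partition of $X$ into modules, then $\sigma(R/\cW)\le2\sigma(R)$.
\end{lemma}
\begin{proof}
Take an optimal acyclic chain partition, and let $x,z$ be distinct taxa in a class $W$. For $y\notin W$, density gives $xz|y\in R$, so $y$ is not below $x$ in a chain. Hence each class with at least two taxa contains the last taxon of a chain, and there are at most $\sigma(R)$ such classes. Remove their taxa from the chains, and add each of these classes as a singleton chain. The result is a chain partition for $R/\cW$. It is acyclic, since the new chains have no outgoing edges in the inheritance graph.
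\end{proof}

We now prove Theorem~\ref{thm:dense}. For \minret, repeatedly contract a pair of twins, passing to the quotient each time. This ends with a partition $\cW$ into modules such that the dense set $R/\cW$ has no twins. If $|\cW|>1$, apply Lemmas~\ref{lem:acyclic} and~\ref{lem:upper} to $R/\cW$. Then undo the contractions, replacing a leaf by a cherry each time. It suffices to show that $|\cW|>1$ implies $\sigma(R/\cW)\le6k$, where $k=r(R)$.

Repeatedly contract cherries in an optimal binary network. This gives a partition $\cV$ into modules and a network for $R/\cV$ with $k$ reticulations and no cherry. We show by induction that every class formed in this process lies within a class of $\cW$. Suppose that $V_1\subseteq W_1$ and $V_2\subseteq W_2$ are merged, where $W_1\ne W_2$ are classes of $\cW$. The module $V_1\cup V_2$ meets both $W_1$ and $W_2$, so it contains both, and hence equals $W_1\cup W_2$. But then $W_1$ and $W_2$ are twins of $R/\cW$, a contradiction. Thus $R/\cW$ is a quotient of $R/\cV$. If $|\cW|>1$ then $|\cV|>1$, so $k\geq 1$, and Lemmas~\ref{lem:lower} and~\ref{lem:quotient} give $\sigma(R/\cW)\le6k$.

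For \minlev, let $\cW$ be the partition of $X$ into maximal modules other than $X$. Solve $R/\cW$ by the algorithm for \minret, recursively solve the restriction of $R$ to each class, and substitute. Let $k=\ell(R)$, and let $\cV$ be given by Lemma~\ref{lem:blob} for an optimal network. Each class of $\cV$ lies within a class of $\cW$. If $|\cV|=2$, then $r(R/\cW)=0$. Otherwise, Lemmas~\ref{lem:upper}, \ref{lem:quotient} and~\ref{lem:lower} give
\[
r(R/\cW)\le2\sigma(R/\cW)\le4\sigma(R/\cV)\le12k.
\]
The restrictions have optimum at most $k$. So every biconnected component of the output has $O(k\log^2k\log\log k)$ reticulations, which completes the proof.

\section{Hardness of approximation}\label{sec:hard}

\subsection{Clusters and dense triplets}

Theorem~\ref{thm:converse} is close to what one gets by combining~\cite{cyclekiller} with~\cite{war}. The lemmas above allow a short direct proof, which uses long chains as weights in the manner of~\cite{cyclekiller}.

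Let $D$ be an instance of \dfvs with vertex set $V$ and optimum $\tau$. We may assume that $|V|\ge3$ and that $D$ has no loops and no vertices of outdegree~0, so $\tau\ge1$. Put $L=\lceil2|V|/\varepsilon\rceil$. For each $v\in V$, create a sequence of taxa $A_v=(v_0,\dots,v_L)$. Let $\cC$ consist of the sets $A_u\cup A_v$ for $u\neq v$, and the sets
\[
C_{v,i}=\{v_i,\dots,v_L\}\cup\bigcup_{(v,u)\text{ an edge of }D}A_u\qquad(v\in V,\ 1\le i\le L).
\]
Then $R(\cC)$ is dense and $\cA=\{A_v:v\in V\}$ is an agreement partition.

We check that $X$ is the only module $W$ with $|W|\ge2$. Say that two sets \emph{overlap} if they intersect and are not nested. The sets $A_u\cup A_v$ are connected under this relation. Moreover, $C_{v,i}$ overlaps $A_v\cup A_w$ if we choose an out-neighbour $u$ of $v$ and $w\notin\{u,v\}$. So all of $\cC$ is connected. For any two taxa, some cluster contains exactly one of them, and hence some cluster is properly contained in $W$. Any cluster that overlaps a cluster inside $W$ is itself inside $W$. Thus $W=X$. In particular, there are no twins.

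In $D(\cA)$, each link of $A_v$ has edges to the lower links of $A_v$ and to all links of $A_u$ for each out-neighbour $u$ of $v$. So a set $F$ of links is a feedback vertex set of $D(\cA)$ precisely if the vertices $v$ with all $L$ links of $A_v$ in $F$ form a feedback vertex set of $D$. By Lemma~\ref{lem:fvs2net}, each of $r(\cC),\ell(\cC),r(R(\cC))$ and $\ell(R(\cC))$ is at most $L\tau+2|V|\le(1+\varepsilon)L\tau$. A $c$-approximation for any of these yields, by Lemma~\ref{lem:blob}, a network consistent with $R(\cC)$ with at most $(1+\varepsilon)cL\tau$ reticulations. Lemma~\ref{lem:net2fvs} turns it into a feedback vertex set of $D(\cA)$ of at most this size, and hence into a feedback vertex set of $D$ of size at most $(1+\varepsilon)c\tau$. This proves Theorem~\ref{thm:converse}.

\subsection{Arbitrary triplets}

Let $G=(V,E)$ be a connected undirected graph with at least one edge and chromatic number $\chi$. On $X=V\cup\{z\}$, let $R$ consist of the triplets $uz|v$ and $vz|u$ for all $uv\in E$. The colour classes of an optimal colouring, each in any order, and $\{z\}$ form a chain partition whose inheritance graph has no edges. So $r(R)\le2\chi+2$ by Lemma~\ref{lem:upper}.

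Conversely, let $\cV$ be given by Lemma~\ref{lem:blob} for a network of minimum level. A module that contains $z$ and a vertex $u$ contains all neighbours of $u$, and hence equals $X$. So $\{z\}\in\cV$, and all other classes are independent sets of $G$. In particular $|\cV|\ge3$, and Lemma~\ref{lem:lower} gives $\sigma(R/\cV)\le3\,\ell(R)$. Two classes joined by an edge of $G$ cannot lie in one chain, so a chain partition for $R/\cV$ is a colouring of $G$. Hence
\[
\chi/3\le\ell(R)\le r(R)\le2\chi+2.
\]
For every $\varepsilon>0$, approximating $\chi$ within $|V|^{1-\varepsilon}$ is NP-hard~\cite{zuckerman}, and this remains so for connected graphs, as one can add a universal vertex. Theorem~\ref{thm:sparse} follows.

\section{Conclusions and open problems}

For arbitrary clusters, and for the triplets of arbitrarily many nonbinary trees, minimizing the reticulation number or the level is as approximable as \dfvs, up to an additive constant. Any improved algorithm for \dfvs therefore carries over to these problems.

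For dense triplets a logarithmic gap remains. It arises in Lemma~\ref{lem:acyclic}, where a single cut is charged to every heavy segment that contains it. Is the ratio $O(d)$ achievable there too? We have also not tried to optimize the constant~24, which matters when the \dfvs instance is solved exactly by integer programming, as in~\cite{practical}. The algorithms have not been implemented, and it would be interesting to compare the combinatorial algorithm of Section~\ref{sec:clusters} with {\sc Cass} on real data.

\end{document}
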